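\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Multi-step schemes of arbitrary order for degenerate BSDEs\\ with non-smooth drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
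\maketitle

\begin{abstract}
The known high order schemes for BSDEs need a smooth driver, whereas the drivers of finance and control have kinks. We prove that kinks create no order barrier. Let the driver and the terminal condition be Lipschitz functions built from smooth and semi-algebraic ones by composition, maxima, minima and optimisation over controls. Let the forward diffusion satisfy the UFG condition. Then, for every $\delta>0$, a deterministic algorithm computes $(Y_0,Z_0)$ to accuracy $\eps$ in $O(\eps^{-\delta})$ operations, conditional expectations included. The dimension is arbitrary but fixed. Neither ellipticity nor H\"ormander's condition is needed: every diffusion with real-analytic periodic coefficients is covered. The algorithm is a multi-step scheme which stores only a smoothed part of the solution and rebuilds the singular part locally, on a nilpotent group, by piecewise polynomial computations.
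\end{abstract}

\noindent\textbf{MSC Classification (2020):} 60H10, 65C30, 65Y20.

\section{Introduction}

We ask how many operations are needed to solve, to a given accuracy, the decoupled Backward Stochastic Differential Equation (BSDE)
\begin{align}
X_t&=x_0+\int_0^tV_0(X_s)\ud s+\sum_{j=1}^m\int_0^tV_j(X_s)\circ\mathrm{d}W^j_s,\label{sde}\\
Y_t&=g(X_1)+\int_t^1f(s,X_s,Y_s,Z_s)\ud s-\int_t^1Z_s\ud W_s.\label{bsde}
\end{align}
Here $W$ is an $m$-dimensional Brownian motion with its natural filtration, and $X$, $Y$, $Z$ take values in $\R^d$, $\R^{d'}$, $\R^{d'\times m}$. The vector fields $V_j$ are in $C_b^\infty$. The function $g$ is bounded and Lipschitz. The driver $f$ is Borel, Lipschitz in $(x,y,z)$ uniformly in $t$, and $f(\cdot,\cdot,0,0)$ is bounded.

There is a unique solution \cite{PP}. Moreover $(Y_t,Z_t)$ is a Borel function of $(t,X_t)$ which does not depend on $x_0$, the map $u:x_0\mapsto Y_0$ is Lipschitz, and $(Y,Z)$ is bounded uniformly in $x_0$; see \cite[Section 4]{EPQ} and \cite[Chapter 5]{Z17}. As usual, $Z_0$ denotes $(V_ju(x_0))_{1\le j\le m}$. We check in Section \ref{se proof} that these directional derivatives exist under our assumptions.

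For Lipschitz data the Euler scheme has order $1/2$ \cite{BT,Z04}. Chassagneux \cite{Cha}, following \cite{ZZJ}, obtained linear multi-step schemes of every order for general diffusions and drivers depending on $z$. Other high order schemes are studied in \cite{CC,CM} and recently in \cite{HJX}. Two difficulties remain.

First, these results rest on It\^o--Taylor expansions and need a smooth value function. This fails for the standard nonlinear examples, such as different borrowing and lending rates, counterparty risk, or control with a compact action set. For instance, a solution of $\partial_tv+\frac12v_{xx}+|v_x|=0$ cannot be $C^3$ near a point where $v_x=0\ne v_{xx}$.

Second, the conditional expectations have to be computed. It is suggested in \cite{Cha} to use cubature on Wiener space. Chassagneux and Garc\'ia Trillos \cite{CG} analyse a cubature method, with extrapolation and projection on grids, under the UFG condition and for Lipschitz $g$, but with a smooth driver. Multilevel Picard methods \cite{HJKN,NW} accept non-smooth drivers and are designed for high dimension. Being Monte Carlo methods, their cost bounds are no better than $\eps^{-2}$.

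We remove both difficulties in fixed dimension. Some structure beyond Lipschitz continuity is necessary: a deterministic algorithm which only sees values of a Lipschitz function $g$ needs at least of order $\eps^{-d}$ of them to compute $\E[g(W_1)]$ when $m=d$, see \cite{Nov}. The structure we use is the following.

\begin{Definition}\label{de comp}
(i) A \emph{table} on $\R^n$, of size $S$ and degree $D$, is a list of $S$ polynomials, called \emph{tests}, together with one polynomial for each sign vector in $\{-,0,+\}^S$ that the tests realise. All degrees are at most $D$. We identify a table with the piecewise polynomial function it defines.

(ii) A bounded function $v$ on $\R^n$ is \emph{compressible} if there is $E$ with the following property. For every $\delta>0$ there are $C$ and an algorithm which, given $\eps\in(0,1)$ and $1\le R\le1/\eps$, returns a table $\tilde v$ of degree at most $C$ with $\int_{[-R,R]^n}|v-\tilde v|\le\eps$, in at most $C(R\eps^{-\delta})^E$ operations.
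\end{Definition}

We show in Section \ref{se ex} that $C_b^\infty$ functions and bounded semi-algebraic functions are compressible. So is everything built from them by sums, products, maxima, minima, Lipschitz composition, and optimisation over a parameter in a cube on which the dependence is Lipschitz.

For a word $I$ in the letters $0,\dots,m$, let $\|I\|$ be its length, the letter $0$ being counted twice. Set $V_{[j]}=V_j$ for $j\ge1$ and $V_{[Ij]}=[V_{[I]},V_j]$ for $j\ge0$. Let $\pi_M$ be the coordinatewise projection on $[-M,M]$. We assume:
\begin{itemize}
\item[$(\mathbf{H}X)$] (UFG) There is $\ell$ such that every $V_{[I]}$ is a linear combination, with $C_b^\infty$ coefficients, of the $V_{[J]}$ with $\|J\|\le\ell$.
\item[$(\mathbf{H}f)$] The components of $g$ and, for each $M$, those of $f_M(t,x,y,z):=\1_{[0,1)}(t)f(t,x,\pi_My,\pi_Mz)$ are compressible.
\end{itemize}

\begin{Theorem}\label{th main}
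Assume $(\mathbf{H}X)$ and $(\mathbf{H}f)$. For every $\delta>0$ there are a constant $C$ and a deterministic algorithm which, given $\eps\in(0,1)$, computes $Y_0$ and $Z_0$ with error at most $\eps$ in at most $C\eps^{-\delta}$ operations.
\end{Theorem}

We know of no published bound of this kind for non-smooth drivers, even when $X$ is a Brownian motion.

We now describe the time discretisation. Let $h$ be the inverse of an integer, and set $\tau=h^2$, $N=1/\tau$, $t_i=i\tau$, $I_i=[t_i,t_{i+1})$. Drivers are extended by $0$ for $t\ge1$. For a square integrable variable $\xi$, let $\cM(\xi)_t$ be the pair formed by $\E_t[\xi]$ and the integrand at time $t$ in the martingale representation of $\xi$. For a process $\psi$ and $t\in I_j$, let $(\cN\psi)_t$ be the pair formed by $\E_t\int_t^{t_{j+3}}\psi_s\ud s$ and the integrand at time $t$ of $\int_{t_j}^{t_{j+3}}\psi_s\ud s$.

\begin{Definition}[Multi-step scheme with $K$ local iterations]\label{de scheme}
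(i) Set $U_i=g(X_1)$ for $i\ge N$.

(ii) For $i<N$, set
\begin{equation}\label{scheme}
U_i=\E_{t_i}\Big[U_{i+1}+\int_{I_{i+1}}F^K_t\ud t\Big],
\end{equation}
where $\Lambda_t=\cM(U_{j+2})_t$ for $t\in I_j$, and
\begin{equation}\label{iter}
F^0=0,\qquad F^{l+1}_t=f\big(t,X_t,\Lambda_t+(\cN F^l)_t\big).
\end{equation}

(iii) The output is $\hat Y_0=U_0+\E\int_{I_0}F^K_t\ud t$.
\end{Definition}

On $I_j$, the process $F^K$ involves only $U_{j+2},\dots,U_{j+2K}$, so the scheme is explicit. The unknown $U_i$ approximates $\E_{t_i}[Y_{t_{i+1}}]$. Unlike $Y_{t_i}$, this quantity is smooth along the directions in which $X$ diffuses.

The order of the scheme is easy to obtain. The work lies in implementing it at a cost $h^{-E_0}$ with $E_0$ \emph{independent of the order}. This requires three things: integrating piecewise polynomial functions without losing control of the number of pieces, computing \eqref{iter} for a degenerate diffusion, and storing $U_i$, which need not be smooth across the leaves on which $X$ moves.

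Several ingredients have precedents. Picard iteration for BSDEs is used numerically in \cite{BD}, and recovering fine scales from coarse ones is the idea behind approximate inertial manifolds \cite{FMT}. Kone\v{c}n\'y and Neumann \cite{KN} show that piecewise polynomial approximation supports efficient integration and maximisation for functions of one variable; see \cite{Yom} for the approximation of semi-algebraic sets. Lifting to a nilpotent group goes back to \cite{RS}, and our charts on leaves are a simple case of those in \cite{Str}. We also use cubature with recombination \cite{LV,LL} and regularised kernel interpolation \cite{Wen}.

\begin{Remark}
Theorem \ref{th main} is a complexity result. Its constants are very large and depend on $\delta$, the dimensions and the data, and we have not implemented the algorithm. We do not treat reflected BSDEs, and we do not determine whether $(\mathbf{H}X)$ can be dropped.
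\end{Remark}

Section 2 gives the stability and the order of the scheme. Section 3 develops the calculus of compressible functions. Section 4 implements the scheme and proves Theorem \ref{th main}.

\paragraph{Notations.}
We use the real-number model. An operation is an arithmetic operation, a square root, a comparison, or an evaluation of a given smooth function, such as a derivative of some $V_j$. An algorithm may contain finitely many constants depending on the data. We write $Q_R$ for the cube $[-R,R]^n$ in any dimension, $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, and $\|\psi\|_{\cH}^2=\E\int_0^1|\psi_t|^2\ud t$. The diffusion started at $x$ is $X^x$ and its semigroup is $P_t$. Constants $C$ may change from line to line and never depend on $h$ or $i$. The parameter $h$ is assumed small enough.

\section{General convergence results}

In this section $f$ is bounded, and Lipschitz in $(y,z)$. Nothing else is used, and the constants depend only on $K$ and on this Lipschitz constant.

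\subsection{$L^2$-stability}

We perturb the scheme by adding $\zeta_i\in L^2(\mathcal F_{t_i})$ to the right-hand side of \eqref{scheme}, and keep the notation $U$, $\Lambda$, $F^l$, $\hat Y_0$. The truncation error is $\cT:=\|\cN(F^K-F^{K-1})\|_\cH$.

\begin{Proposition}\label{pr stab}
With $e=\sum_{i<N}\|\zeta_i\|_2$, we have $|Y_0-\hat Y_0|\le C(\cT+e/h)$.
\end{Proposition}

\begin{proof}
By backward induction,
\[
U_j=\E_{t_j}\Big[g(X_1)+\int_{t_{j+1}}^\infty F^K_t\ud t\Big]+R_j,\qquad\|R_j\|_2\le e.
\]
Let $(Y',Z')$ solve the BSDE with terminal value $g(X_1)$ and the given process $F^K$ as driver. Then $Y'_0=\hat Y_0-R_0$. On $I_j$ we have $(Y',Z')=\cN F^K+\cM(U_{j+2}-R_{j+2})$. Therefore
\[
\Lambda+\cN F^{K-1}=(Y',Z')+\Delta,\qquad\Delta=\cN(F^{K-1}-F^K)+\cM(R_{j+2})\ \text{ on }I_j .
\]
It\^o's isometry gives $\|\Delta\|_\cH\le\cT+\sqrt{2N}\,e$. By \eqref{iter}, $(Y',Z')$ solves the BSDE with driver $f(t,X_t,(y,z)+\Delta_t)$. The usual a priori estimate \cite{EPQ} yields $|Y_0-Y'_0|\le C\|\Delta\|_\cH$.
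\end{proof}

\subsection{Study of the order}

\begin{Theorem}\label{th order}
The perturbed scheme satisfies
\[
|Y_0-\hat Y_0|\le C\Big(h^K\|f\|_\infty+h^{-1}\sum_{i<N}\|\zeta_i\|_2\Big).
\]
\end{Theorem}

\begin{proof}
The Cauchy--Schwarz inequality and It\^o's isometry give
\[
\E\int_{I_j}|(\cN\psi)_t|^2\ud t\le3\tau(1+\tau)\,\E\int_{t_j}^{t_{j+3}}|\psi_t|^2\ud t.
\]
Summing over $j$, we get, for $\psi$ vanishing after time $1$,
\begin{equation}\label{eq N}
\|\cN\psi\|_\cH\le5h\|\psi\|_\cH.
\end{equation}
Thus $\|F^{l+1}-F^l\|_\cH\le Ch\|F^l-F^{l-1}\|_\cH$, and $\cT\le Ch^K\|f\|_\infty$. Proposition \ref{pr stab} concludes.
\end{proof}

\section{Compressible functions}

We use one result of real algebraic geometry \cite[Theorem 13.22]{BPR}. A list of $S$ polynomials of degree at most $D$ on $\R^n$ realises at most $CS^n$ sign vectors, and these can be listed in $CS^{n+1}$ operations, where $C=C(n,D)$.

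It follows that sums, products, maxima, minima and compositions of tables are tables, computable at a cost polynomial in the sizes. For a maximum, one adds as tests the differences of the polynomial pieces. For a composition, one adds the outer tests composed with the inner pieces. What matters is that \emph{the exponent of this polynomial cost does not depend on the degrees}. We now obtain the same for integration, up to a small error.

\subsection{Integration of tables}

The integral of a table involves roots of polynomials. We cover these roots by few polynomial functions of the coefficients.

\begin{Lemma}\label{le root}
Let $D,k\ge1$. There are $\theta_0,C>0$ such that, for $\theta\le\theta_0$ and $e=\theta^k$, one can compute in $C\theta^{-4D}$ operations a list of polynomials in $c\in\R^{D+1}$, of degree at most $C$, with the following property. If $e\le|c|_\infty\le1/e$, then every root in $[0,1]$ of $P(y)=\sum_jc_jy^j$ is within $e$ of the value at $c$ of a member of the list.
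\end{Lemma}

\begin{proof}
1. Let $\Sigma$ consist of $0$ and of the numbers $\pm(1+\theta)^i$, $i\in\mathbb Z$, with modulus in $[e^{D+3},e^{-D-3}]$. It has at most $C\theta^{-1}\log(1/\theta)$ elements. Every $w$ with $e^{D+2}\le|w|\le e^{-D-2}$ is within $\theta|w|$ of $\Sigma$. A \emph{round} replaces a polynomial $b(c)$ by all the polynomials
\[
T^{\circ2k}(b+\sigma)+\sigma',\qquad T(y)=y-\mu P^{(j-1)}(y),\qquad\sigma,\sigma',\mu\in\Sigma,\quad1\le j\le D.
\]
These include $b$. The list is obtained from $b=0$ by $D$ rounds, so it has the stated cost and degree.

2. Fix $c$ and a root $a\in[0,1]$. Put $A_j=|P^{(j)}(a)|/j!$. Then $A_0=0$ and $e/C\le\max_jA_j\le C/e$. For $\rho>0$, let $j(\rho)\in\{1,\dots,D\}$ be the smallest index maximising $A_j\rho^j$. It suffices to prove the following claim. If $\rho=|b-a|\in(e,1]$, then one round produces $b'$ such that $\rho'=|b'-a|$ satisfies either $\rho'\le e$, or $\rho'\le\rho$ and $j(\rho')<j(\rho)$.

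Let $j=j(\rho)$ and $\kappa=A_{j-1}/A_j\le\rho$. We have $A_l\le A_j\rho^{j-l}$ for all $l$, hence $A_j\ge e^{D+1}/C$. We can therefore choose $\mu$ with $|1-\mu P^{(j)}(a)|\le\theta$, and $\sigma$ with $|b+\sigma-a|\le\theta\rho$. Expanding $P^{(j-1)}$ at $a$ gives, for $|y-a|\le\theta\rho$,
\[
|T(y)-a|\le\theta|y-a|+2\kappa+C\sum_{l>j}\frac{A_l}{A_j}|y-a|^{l-j+1}\le C_1\theta|y-a|+2\kappa.
\]
Take $\theta_0\le1/5$ so small that $C_1\theta\le\min(1/2,\sqrt\theta)$. If $4\kappa\le\theta\rho$, then $T$ preserves the interval $|y-a|\le\theta\rho$, and $y=T^{\circ2k}(b+\sigma)$ satisfies $|y-a|\le e+4\kappa$. If $4\kappa>\theta\rho$, we take $\mu=0$ instead and get the same bound. In both cases $|y-a|\le1$.

If $|y-a|\le e$, take $\sigma'=0$. Otherwise choose $\sigma'$ so that $\rho'\le\theta(e+4\kappa)\le\max(e,\kappa)$. If $\rho'>e$, then $\rho'\le\kappa\le\rho$, so that $j\ge2$ and
\[
A_l\rho'^{\,l}\le A_j\rho'^{\,j}\le A_{j-1}\rho'^{\,j-1}\qquad(l\ge j).
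\]
Thus $j(\rho')<j$.
\end{proof}

\begin{Lemma}\label{le int}
For each $n\ge0$ there is $E_n$ with the following property. Let $v$ be a table on $\R^n\times\R$ of size $S\ge1$ and degree $D\ge1$, with $|v|\le1$, and let $\eps,\delta\in(0,1)$. In $C(S\eps^{-\delta})^{E_n}$ operations one can compute a table of degree at most $C$ which is within $C\eps$ of $\int_0^1v(\cdot,y)\ud y$ in $L^1([0,1]^n)$. Here $C=C(n,D,\delta)$.
\end{Lemma}

\begin{proof}
1. Normalise each non-zero test $P_i$ so that its largest coefficient has modulus one. Let $c_i(x)$ be the coefficient vector of $P_i(x,\cdot)$. Apply Lemma \ref{le root} with $k=\lceil8D^2/\delta\rceil$ and with $e=\theta^k$ comparable to a small constant times $(\eps/S)^{2D}$. The list has $J\le C(S/\eps)^\delta$ members.

On $[0,1]^n$ we have $|c_i|_\infty\le1/e$. The Remez inequality \cite{BG} states that $\sup_{[0,1]^n}|P|\le(4n/|O|)^D\sup_O|P|$ for a polynomial $P$ of degree $D$ and a measurable $O\subset[0,1]^n$. Hence the set of $x\in[0,1]^n$ such that $|c_i(x)|_\infty<e$ for some $i$ has measure at most $CSe^{1/D}\le C\eps$. We call these $x$ exceptional.

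2. Call \emph{breakpoints} the polynomials $0$, $1$ and $b(c_i(x))\pm e$, with $b$ in the list. Call \emph{gap} an open interval between consecutive breakpoints which lies in $[0,1]$ and in none of the intervals $[b(c_i(x))-e,b(c_i(x))+e]$. The gaps cover $[0,1]$ up to a length $2SJe\le C\eps$. If $x$ is not exceptional, no $P_i(x,\cdot)$ vanishes on a gap. On each gap, $v(x,\cdot)$ is then the polynomial piece which is in force at the midpoint.

3. Take as new tests all $\beta-\beta'$ and all $P_i(x,(\beta+\beta')/2)$, where $\beta,\beta'$ are breakpoints. Their signs determine the endpoints of the gaps and the piece in force at each midpoint. The sum of the integrals of these pieces over the gaps is thus a polynomial in $x$ for each sign vector. This defines a table, which we project on $[-1,1]$. Its error is at most $C\eps$ by steps 1 and 2. There are at most $CS^3J^2$ new tests, of bounded degree, which gives the cost.
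\end{proof}

\subsection{Closure properties}

We need Definition \ref{de comp} for functions which depend on $h$ and on data computed earlier.

\begin{Definition}\label{de fam}
Consider a family of functions $v$ on $\R^n$, each determined by $h$ and by an \emph{input of size} $S\ge1$. The input is a fixed number of tables of size at most $S$ and of reals of modulus at most $S$. Assume that $|v|\le Ch^{-A}$ for some $A$, uniformly over the family.

The family is \emph{compressible} if there is $E$ with the following property. For all $\delta>0$ and $q\ge1$ there are $C$ and an algorithm which, for $1\le R,S\le h^{-q}$ and input tables of degree at most $q$, returns a table $\tilde v$ of degree at most $C$ with $\int_{Q_R}|v-\tilde v|\le Ch^q$, in at most $C(RSh^{-\delta})^E$ operations.
\end{Definition}

For a single function this is Definition \ref{de comp}. For $n=0$ it means that a number is computed to accuracy $Ch^q$. We always project $\tilde v$ so that it obeys the same bound as $v$. Below, a \emph{polynomial map} has bounded degree, and its coefficients are fixed or are part of the input.

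\begin{Proposition}\label{pr clos}
The following families are compressible.
\begin{enumerate}
\item[(i)] Input tables, and explicit tables of bounded size and degree, if they are bounded by $Ch^{-A}$. Any $C_b^\infty$ function whose values can be computed to accuracy $Ch^q$ at cost $Ch^{-\delta}$, for all $q$ and $\delta$.
\item[(ii)] Sums, products, maxima and minima of two compressible families.
\item[(iii)] $\int v(x,y)\ud y$, if $v$ is compressible and $|v(x,y)|\le C_lh^{-A}(1+|y|)^{-l}$ for all $l$.
\item[(iv)] $H(x,v(x))$, if $H(x,y)$ is compressible and $Ch^{-A}$-Lipschitz in $y$, and each component of $v$ is either a polynomial map or compressible and bounded uniformly in $h$.
\item[(v)] $v\circ\Theta$, if $v$ is compressible and $\Theta$ is a polynomial map with $|Q_R\cap\Theta^{-1}(O)|\le Ch^{-A}R^A|O|^{1/A}$ for $R\ge1$ and $|O|\le1$. In particular, dummy variables may be added.
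\end{enumerate}
In (ii) and (iii), the exponent $E$ does not depend on $A$.
\end{Proposition}

\begin{proof}
Since $E$ does not depend on $q$, we may ask for intermediate tables with error $h^{q'}$, where $q'$ is as large as we wish. This absorbs any polynomial loss in $1/h$, $R$ and $S$.

(i) For a smooth function, use Lagrange interpolation of high degree on cubes of side about $h^\delta$.

(ii) Perform the operation on the tables.

(iii) Restrict $y$ to $Q_{h^{-\delta}}$, which costs less than any power of $h$. Rescale, and apply Lemma \ref{le int} once for each coordinate of $y$, with $\eps=h^{q'}$ and with $\delta/q'$ in place of $\delta$.

(iv) Let $y\in\R^{n'}$, and let $\tilde v$ be a table for $v$, exact in the polynomial components. It maps $Q_R$ into a cube whose radius is polynomial in $RS$. Let $\tilde H$ be a table for $H$ on a slightly larger cube. For $\rho\le1$, the function
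\[
x\mapsto\int_{[0,1]^{n'}}\tilde H(x,\tilde v(x)+\rho w)\ud w
\]
differs from $H(x,v(x))$ in $L^1(Q_R)$ by at most
\[
Ch^{-A}\big(\|v-\tilde v\|_{L^1}+\rho R^n\big)+\rho^{-n'}\|H-\tilde H\|_{L^1}.
\]
Choose first $\rho$, and then the accuracy of $\tilde H$, as large powers of $h$. The integrand is a table in $(x,w)$, and Lemma \ref{le int} applies.

(v) Take $\tilde v$ with $L^1$ error $e^2$ on a cube containing $\Theta(Q_R)$. In this cube $|v-\tilde v|\le e$ outside a set $O$ of measure at most $e$. Hence $\tilde v\circ\Theta$ has error at most $CR^ne+Ch^{-2A}R^Ae^{1/A}$.
\end{proof}

\subsection{Examples}\label{se ex}

\begin{Proposition}\label{pr ex}
(i) Bounded semi-algebraic functions are compressible.

(ii) If $H(x,a)$ is compressible, and Lipschitz in $a$ uniformly in $x$, then $H^*(x)=\max_{a\in[0,1]^n}H(x,a)$ is compressible.
\end{Proposition}

\begin{proof}
(i) We may assume $0\le v\le1$. Then $v(x)=\int\1_{\{0<y<v(x)\}}\ud y$, and the integrand is a fixed table.

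(ii) We may assume that $|H|\le1$ and that $H$ is $1$-Lipschitz in $a$ for the sup-norm. Let $\rho=h^q$ and, for $|y|\le1$, let $\mu(x,y)=\int_{[0,1]^n}(H(x,a)-y)^+\ud a$. Then $\mu=0$ if $y\ge H^*(x)$, and $\mu\ge\rho^{n+1}$ if $y\le H^*(x)-2\rho$. Hence $H^*$ is within $2\rho$ of
\[
-1+\int_{-1}^1\min\big(1,\rho^{-n-1}\mu(x,y)\big)\ud y.
\]
By Proposition \ref{pr clos}, this family is compressible with an exponent independent of $q$.
\end{proof}

\begin{Example}[Drivers and payoffs]
Assumption $(\mathbf{H}f)$ holds for all semi-algebraic $f$ and $g$ satisfying the standing assumptions. This includes drift ambiguity, $f=\kappa|z|$, counterparty risk, $f=-\beta y^+$, and the piecewise linear driver of a market with two interest rates \cite{EPQ}. The constants in these drivers may be replaced by $C_b^\infty$ functions of $(t,x)$. Also covered are the Hamiltonians of control problems and games,
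\[
f(t,x,y,z)=\max_a\min_b\big\{z\,\vartheta(t,x,a,b)+\beta(t,x,a,b)\,y+c(t,x,a,b)\big\},
\]
with $C_b^\infty$ coefficients and $a$, $b$ ranging over cubes or finite sets. The basket put $g=(1-\sum_je^{x_j})^+$ is the positive part of a $C_b^\infty$ function, so it is allowed too. No transversality of the solution to the kinks is required.
\end{Example}

\begin{Example}[Diffusions]
Assumption $(\mathbf{H}X)$ holds under uniform ellipticity, and more generally under the uniform H\"ormander condition. It also holds for \emph{all} real-analytic periodic vector fields, because the ring of real-analytic functions on a torus is Noetherian \cite{Fr}.
\end{Example}

\section{Implementation of the scheme}

Fix an integer $q\ge1$. We shall compute $Y_0$ with error $Ch^q$ at cost $Ch^{-E_0}$, where $E_0$ does not depend on $q$.

\subsection{Preparation of the data}\label{se prep}

Since $(Y,Z)$ is bounded, we may replace $f$ by $f_M$ for a large $M$. Adding a dummy coordinate, we assume that $d$ is odd. We make two further changes.

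First, we add $d$ independent Brownian motions, with vector fields $\lambda\partial_1,\dots,\lambda\partial_d$, where $\lambda=h^q$. The driver ignores the new columns of $Z$. By the stability of SDEs and BSDEs, $Y_0$ changes by $O(h^q)$. Until the last step of Section \ref{se proof}, the symbols $X$, $W$, $m$, $V_j$ and $P_t$ refer to this enlarged system.

Second, with $\rho=h^{2q}$, we replace the terminal condition by $0$ and the driver by
\[
f^h(t,x,y,z)=\min\big(1,(2-h|x|_\infty)^+\big)\,\big[f_M(t,x,y,z)+\rho^{-1}\1_{[1-\rho,1)}(t)\,g(x)\big].
\]
This also changes $Y_0$ by $O(h^q)$. Indeed, the cut-off acts with a probability smaller than any power of $h$. Without the cut-off, add $\rho^{-1}\int_0^t\1_{\{s\ge1-\rho\}}g(X_s)\ud s$ to the $Y$-component of the new solution. The result solves a BSDE whose terminal value and driver are within $C\sqrt\rho$ of the previous ones in mean square.

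The family $f^h$ is compressible. It is bounded by $Ch^{-2q}$, it is $Ch^{-2q}$-Lipschitz in $x$, and it is $C$-Lipschitz in $(y,z)$. We apply the scheme to these data with $K=3q$.

Let $B_1,\dots,B_{n_0}$ be the original brackets $V_{[I]}$ with $\|I\|\le\ell$, together with the $\lambda\partial_i$. For any field $V$ we have $[\lambda\partial_i,V]=\sum_l(\partial_iV^l)\lambda\partial_l$. So each $[V_j,B_a]$, and by the Jacobi identity each $[B_b,B_a]$, is a combination of $B_1,\dots,B_{n_0}$ with coefficients bounded in $C_b^\infty$, uniformly in $\lambda$.

Kusuoka's theorem \cite{Kus} states that, for $C_b^\infty$ fields satisfying the UFG condition and $t\in(0,1]$,
\begin{equation}\label{kus}
\|V_{[I_1]}\cdots V_{[I_n]}P_t\varphi\|_\infty\le Ct^{-(\|I_1\|+\dots+\|I_n\|)/2}\|\varphi\|_\infty.
\end{equation}
We apply it on $\R^{d+1}$ to the single UFG system in which $\lambda$ is replaced by the sine of an additional, constant coordinate. This gives, uniformly in $\lambda$,
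\begin{equation}\label{kus2}
\|B_{a_1}\cdots B_{a_n}P_{\tau/2}\varphi\|_\infty\le C_nh^{-\ell n}\|\varphi\|_\infty.
\end{equation}

\subsection{The local iterations}

Fix $k\ge2$. Consider the free Lie algebra on $e_0,\dots,e_m$, where $e_0$ has weight $2$ and the other generators have weight $1$, modulo the terms of weight larger than $k$. Let $\G$ be the corresponding group in the truncated tensor algebra, and write $\gamma^I$ for the tensor coordinates of $\gamma\in\G$. We use the coordinates $\gamma=(s,\xi):=\exp(se_0)\exp(\xi)$, where $\xi\in\R^{d_k}$ ranges over the ideal generated by $e_1,\dots,e_m$. The group law is polynomial. Translations preserve Lebesgue measure, on $\G$ and between the slices $\{s=\text{const}\}$. Let $\tilde V_j$ be the left-invariant field associated with $e_j$. Let $\omega(r,\eta)$ be the image of $(1,\eta)$ under the dilation of ratio $r$.

Let $\Gamma_s\in\G$ be the truncated Stratonovich signature of $s\mapsto(s,h^{-1}W_{\tau s})$, and write $\Gamma_1=(1,\eta)$. The increment $\Gamma_s^{-1}\Gamma_{s+r^2}$ is independent of the past and has the law of $\omega(r,\eta)$. Define the polynomial map
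\[
\Pi_x(\gamma)=\sum_{\|I\|\le k}h^{\|I\|}\gamma^I\,(V_I\mathrm{id})(x),\qquad V_I=V_{i_1}\cdots V_{i_n}.
\]
Uniformly in $x$, for bounded $s$ and for some $a=a(k)$,
\begin{equation}\label{taylor}
\|X^x_{\tau s}-\Pi_x(\Gamma_s)\|_2\le Ch^{k+1},\qquad
|\Pi_{\Pi_x(\gamma)}(\gamma')-\Pi_x(\gamma\gamma')|\le Ch^{k+1}(1+|\gamma|+|\gamma'|)^a.
\end{equation}
The first bound is the Stratonovich--Taylor formula \cite[Chapter 5]{KP}. For the second, note that modulo $h^{k+1}$ the operator $\sum h^{\|I\|}\gamma^IV_I$ is the exponential of a vector field. Hence its value on a smooth $\varphi$ at $x$ is the Taylor polynomial in $h$ of $\varphi(\Pi_x(\gamma))$. It remains to take $\varphi=V_J\mathrm{id}$.

\begin{Lemma}\label{le p}
The variable $\eta$ has a density $p$ in the Schwartz class. The functions $p$ and
\[
p_j(\eta)=\frac{\mathrm d}{\mathrm d\alpha}\Big|_{\alpha=0}p\big(\exp(-\alpha e_j)(1,\eta)\big),\qquad1\le j\le m,
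\]
are compressible. Here $p$ is viewed as a function on the slice $\{s=1\}$.
\end{Lemma}

\begin{proof}
1. The process $\exp(-se_0)\Gamma_s$ solves an autonomous SDE on $\R^{d_k}$, with drift $-\mathrm{ad}\,e_0$ and diffusion fields $\tilde V_j$. It satisfies the parabolic H\"ormander condition, by the definition of the ideal. The flow and its inverse are polynomial in $\Gamma_s$ and in the initial point, so all their derivatives have all moments. The inverse Malliavin matrix therefore has all moments \cite[Section 4]{Hai}, and the density is in the Schwartz class \cite[Section 2.1]{Nua}.

2. Each $p_j$ is a combination of first derivatives of $p$ with polynomial coefficients. By Proposition \ref{pr clos}(i), it suffices to compute $\partial^\beta p(\eta_0)$, for $|\beta|\le1$ and $|\eta_0|\le L$, to any accuracy $CL^{-Q}$ at a cost $CL^E$, with $E$ independent of $Q$. One then takes for the integer $L$ a small power of $1/h$.

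Let $\Theta$ be a compactly supported piecewise polynomial function of class $C^{n+2}$, with integral $1$ and vanishing moments of orders $1$ to $n$. Then
\[
\partial^\beta p(\eta_0)=\E\varphi(\Gamma_1)+O(L^{-n}),\qquad\varphi(s,\xi)=L^{d_k+|\beta|}(\partial^\beta\Theta)(L(\eta_0-\xi)).
\]
Put $\varphi_s(\gamma)=\E\varphi(\gamma\Gamma_{1-s})$. The group law is polynomial and $\Gamma$ has all moments. So there is $b$, independent of $n$, such that $\varphi_s=O(L^{-n})$ outside $Q_{L^b}$, and the derivatives of $\varphi_s$ of order $j\le n+1$ are $O((L+|\gamma|)^{b(j+1)})$.

3. We use cubature with recombination \cite{LV,LL}. By Carath\'eodory's theorem there is a finitely supported variable $\hat\eta$ whose moments agree with those of $\eta$ up to any fixed degree. Let $r=L^{-b'}$. Start from the Dirac mass at the identity and repeat the following $r^{-2}$ times. Convolve on the right with the law of $\omega(r,\hat\eta)$. Discard the atoms outside $Q_{L^b}$. In each cube of a grid of side $r$, reduce the atoms to a bounded number by Carath\'eodory elimination, keeping the weights positive and the moments up to order $n$.

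Take the integer $b'$ large, independently of $n$. By Taylor's formula, each repetition changes the integral of $\varphi_s$ against the current measure, $s$ being the current time, by $O(L^{b-n})$. The total error is $O(L^{2b'+b-n})$. The cost is polynomial in $L$, with an exponent independent of $n$.
\end{proof}

Suppose that $U_j=w_j(X_{t_j})$ for $j>i$, with given functions $w_j$. Then \eqref{iter} can be run on $[t_i,\infty)$ for the diffusion started from $x$ at time $t_i$. We write $\E^{t_i,x}$ for the corresponding expectation.

\begin{Proposition}\label{pr loc}
Fix integers $A>2q$ and $Q\ge1$. Assume that the $w_j$ are bounded by $h^{-A}$ and $h^{-A}$-Lipschitz, and that $|x|\le C\log(1/h)$. For $\iota\in\{0,1\}$, the quantity $\E^{t_i,x}\int_{I_{i+\iota}}F^K_t\ud t$ can be computed with error $Ch^Q$ in $C/h$ operations, from at most $C/h$ values $P_tw_j(y)$ known to accuracy $Ch^{Q+2}$. Here $t\le2\tau$ and $|y|\le C\log(1/h)$.
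\end{Proposition}

\begin{proof}
Take $k=A+Q+2$. Write $t=t_i+\tau s$, and build $\Gamma$ from the increments of $W$ after $t_i$. We set the driver to $0$ for $s\ge2K$, which does not change $F^K$ for $s<2$. The norm $\|\cdot\|_\cH$ is taken over $0\le s<2K$. Let $R=h^{-\delta}$, where $\delta$ is small and will be fixed last.

1. \emph{Lifting $\Lambda$.} Let $\gamma=(s,\xi)$ with $s\in[j,j+1]$, and put $r=\sqrt{j+2-s}\in[1,\sqrt2]$ and $w=w_{i+j+2}$. Define
\[
v_j(\gamma)=\int w\big(\Pi_x(\gamma\,\omega(r,\eta))\big)\,p(\eta)\ud\eta.
\]
Take $\gamma\omega(r,\eta)$ as the new variable of integration. Then $\gamma$ enters only through $p$ and the Jacobian. Hence $v_j$ is smooth, \emph{whatever the degeneracy of $X$}. After increasing $a=a(k)$, its derivatives of order $n$ are bounded by $C_nh^{-A}(1+|\gamma|)^{an}$.

By It\^o's formula, $\Lambda^\circ:=(v_j,h^{-1}\tilde V_1v_j,\dots,h^{-1}\tilde V_mv_j)$ satisfies $\Lambda^\circ(\Gamma_s)=\cM(w(\Pi_x(\Gamma_{j+2})))_t$. So \eqref{taylor} and It\^o's isometry give $\|\Lambda-\Lambda^\circ(\Gamma)\|_\cH\le Ch^Q$. Moreover, $\tilde V_lv_j$ is given by the same integral as $v_j$, with $p_l/r$ in place of $p$. Thus $|\Lambda^\circ|\le Ch^{-A-1}$.

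2. \emph{A table for $\Lambda^\circ$.} By \eqref{taylor}, for $\xi\in Q_R$ and $\delta$ small,
\[
|v_j(\gamma)-P_{\tau r^2}w(\Pi_x(\gamma))|\le Ch^{k+1-A}R^a\le Ch^{Q+2},\qquad|\Pi_x(\gamma)-x|\le C.
\]
Interpolate the given values of $P_{\tau r^2}w(\Pi_x(\gamma))$ by polynomials of degree $n-1$ in each variable, on cubes of side about $R^{-a-1}$. This reproduces $v_j$ and its gradient with error at most $CR^{a+1}(h^{Q+2}+h^{-A}R^{-n})$.

The fields $\tilde V_l$ have polynomial coefficients. Taking $\delta$ small and then $n$ large, we obtain a table $\tilde\Lambda$ within $Ch^Q$ of $\Lambda^\circ$ on $[0,2K)\times Q_R$. We set it to $0$ elsewhere. It is bounded by $h^{-A-2}$. Since $\Gamma$ has all moments,
\[
\|\Lambda-\tilde\Lambda(\Gamma)\|_\cH\le Ch^Q.
\]
The size of $\tilde\Lambda$, the cost of building it and the number of values used are at most $CR^{a'}$, where $a'$ does not depend on $\delta$ or $n$.

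3. \emph{Lifting $\cN$.} For a bounded Borel function $\psi$ on $\G$ and $0\le s<2K$, put
\[
\cN^\circ\psi(\gamma)=\int_0^{\sqrt{\lfloor s\rfloor+3-s}}\!\!\int\big(2\tau r\,p,\ 2hp_1,\dots,2hp_m\big)(\eta)\ \psi(\gamma\,\omega(r,\eta))\ud\eta\ud r.
\]
As in step 1, the conditional expectation at time $t$ of $\psi(\Gamma_{s+r^2})$ is the integral of $\psi(\Gamma_s\omega(r,\cdot))$ against $p$. Its $l$-th martingale integrand is the integral against $p_l/(hr)$. Integrating with respect to $2\tau r\ud r$ and using the stochastic Fubini theorem, we get $(\cN[\psi(\Gamma)])_t=\cN^\circ\psi(\Gamma_s)$.

Define $\psi^0=0$ and
\[
\psi^{l+1}(\gamma)=\1_{[0,2K)}(s)\,f^h\Big(t_i+\tau s,\ \Pi_x(\gamma),\ \pi_M\big(\tilde\Lambda(\gamma)+\cN^\circ\psi^l(\gamma)\big)\Big).
\]
By step 2, \eqref{eq N} and \eqref{taylor}, induction gives $\|F^l-\psi^l(\Gamma)\|_\cH\le Ch^Q$ for $l\le K$. Up to $Ch^Q$, the required quantity is therefore
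\begin{equation}\label{number}
\int_{\sqrt\iota}^{\sqrt{\iota+1}}\!\!\int2\tau r\,p(\eta)\,\psi^K(\omega(r,\eta))\ud\eta\ud r.
\end{equation}

4. \emph{Cost.} Regard $t_i$, the coefficients of $\Pi_x$, and an arbitrary table $\tilde\Lambda$ bounded by $h^{-A-2}$ as the input. Proposition \ref{pr clos}(v) applies to the affine change of time. It applies to $(\gamma,r,\eta)\mapsto\gamma\omega(r,\eta)$, which preserves measure for fixed $(r,\eta)$. It also applies to $\omega$, which is at most two-to-one on $\{r\ne0\}$ and whose Jacobian is a multiple of a power of $r$: separate the regions $|r|\le\varrho$ and $|r|>\varrho$, and optimise $\varrho$.

By Lemma \ref{le p} and Proposition \ref{pr clos}, the families $\psi^1,\dots,\psi^K$ and \eqref{number} are thus compressible. The resulting exponent $E$ depends on $K$ and $k$, but not on $\delta$ or on the degree of $\tilde\Lambda$. Our input has size $S\le CR^{a'}$. So \eqref{number} is computed to accuracy $Ch^Q$ at cost $Ch^{-(a'+1)E\delta}$. We fix $\delta$ small enough for step 2 and for this cost to be at most $C/h$.
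\end{proof}

\subsection{Storage of the unknowns}

Let $s_0=(d+3)/2$, which is an integer. Let $H$ be the Sobolev space $H^{s_0}(\R^d)\subset C_b^1$, normed by a constant multiple of $\|(1-\Delta)^{s_0/2}\cdot\|_{L^2}$. For the right constant, its reproducing kernel is $G(x-y)$ with $G(x)=(1+|x|)e^{-|x|}$, see \cite{Wen}. We have
\begin{equation}\label{sob}
\|P_t\|_{H\to H}\le e^{Ct},\qquad\|P_t\|_{L^2\to L^2}\le e^{Ct},\qquad\|P_{\tau/2}\|_{L^2\to H}\le C(\lambda h)^{-s_0}.
\end{equation}
Indeed, the sum of a $C_b^\infty$ vector field $V$ and its adjoint in $H^n$ is bounded on $H^n$. So $\langle Vv,v\rangle_{H^n}$ and $\langle V^2v,v\rangle_{H^n}$ are at most $C\|v\|_{H^n}^2$. For $v=P_t\varphi$ this gives
\[
\frac{\mathrm d}{\mathrm dt}\|v\|_{H^n}^2\le C\|v\|_{H^n}^2-\lambda^2\|\nabla v\|_{H^n}^2.
\]
The first two bounds follow. Integrating in time gives $\|P_t\|_{H^n\to H^{n+1}}\le C/(\lambda\sqrt t)$ for $t\le1$, and hence the third.

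With $X'$ an independent copy of $X$, set $\kappa(t,y;t',y')=\E\,G(X^y_t-X'^{\,y'}_{t'})$.

\begin{Lemma}\label{le ker}
Let $t,t'\le3\tau$ and $|y|,|y'|\le C\log(1/h)$. For every $Q$, the number $\kappa(t,y;t',y')$ can be computed with error $Ch^Q$ in $C/h$ operations.
\end{Lemma}

\begin{proof}
We have $G(x)=\phi(1/(1+|x|))$, where $\phi(v)=v^{-1}e^{1-1/v}\1_{\{v>0\}}$ is in $C_b^\infty$ and is evaluated by the exponential series. So $G$ is compressible, and it is Lipschitz. Take $k\ge Q$ in \eqref{taylor}, and write $t=\tau r^2$, $t'=\tau r'^2$. Then $\kappa$ is within $Ch^Q$ of
\[
\iint G\big(\Pi_y(\omega(r,\eta))-\Pi_{y'}(\omega(r',\eta'))\big)\,p(\eta)\,p(\eta')\ud\eta\ud\eta'.
\]
This is a compressible family with an input of size $C\log(1/h)$.
\end{proof}

The next lemma provides the sampling points. A grid in $\R^d$ would have to resolve the scale $\lambda=h^q$, so its exponent would depend on $q$. We sample along the flows of the $B_a$ instead.

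\begin{Lemma}\label{le net}
There are an exponent $E_1$, independent of $q$, and sets $\cX_i\subset Q_{C\log(1/h)}$, $i<N$, of at most $Ch^{-E_1}$ points, with the following property. Let $A,Q\ge1$, and let $v$ be smooth with $\|B_{a_1}\cdots B_{a_n}v\|_\infty\le C_nh^{-A-\ell n}$ for all $n\ge0$. Then
\[
\|v(X_{t_i})\|_2\le C\big(\max_{\cX_i}|v|+h^Q\big).
\]
Each point of $\cX_i$ can be computed to any accuracy $Ch^{Q'}$ in $Ch^{-2}$ operations.
\end{Lemma}

\begin{proof}
All bounds below are uniform in $\lambda$ and in the base point $z$.

1. \emph{Charts.} Let $V$ be $V_0$ or one of the $B_a$, and write $[V,B_a]=\sum_bc_{ab}B_b$. The pull-backs of the $B_a$ by the flow $e^{tV}$ solve a linear ODE with coefficients $c_{ab}\circ e^{tV}$. For $|t|\le1$ they are therefore combinations of the $B_b$, with coefficients which are smooth with bounded derivatives. Put
\[
\mathsf E_z(\xi)=e^{\xi_1B_1}\circ\dots\circ e^{\xi_{n_0}B_{n_0}}(z).
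\]
It follows that $\partial_{\xi_a}\mathsf E_z=\sum_bM_{ab}(z,\xi)\,B_b\circ\mathsf E_z$ on $Q_1$, where $M(z,0)$ is the identity and $M$ has bounded derivatives in $\xi$. On some cube $Q_{4r_0}$, the matrix $M$ has a bounded inverse. There, each $B_b$ is the image under $\mathsf E_z$ of a smooth field with bounded derivatives.

Consequently, a short path which starts at $z'$ and is driven by the $B_b$ lifts through $\mathsf E_{z'}$ to a short path starting at $0$. Apply this to the images under $\mathsf E_z$ of short segments. We obtain a finite set $\mathcal G\subset Q_{2r_0}$ such that
\begin{equation}\label{cover}
\mathsf E_z(Q_{2r_0})\subset\bigcup_{z'\in\mathsf E_z(\mathcal G)}\mathsf E_{z'}(Q_{r_0})\qquad\text{for all }z.
\end{equation}
Let $J=\lceil\log_2(1/h)\rceil$. Let $\mathcal Z$ be the set of points reached from $x_0$ by at most $J$ moves $z\mapsto z'\in\mathsf E_z(\mathcal G)$. It has at most $(|\mathcal G|+1)^J$ elements. Define $\cX_i$ as the set of points $e^{t_iV_0}(\mathsf E_z(\xi))$, where $z\in\mathcal Z$ and $\xi$ ranges over a grid of mesh about $h^{\ell+1}$ in $Q_{4r_0}$.

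The cardinality and the location of $\cX_i$ are as stated. Each point is obtained from $O(J)$ flows, whose composition amplifies errors at most polynomially in $1/h$. A Taylor method of step $h$ and of high order computes it.

2. \emph{The diffusion stays in these charts.} The process $\hat X_t=e^{-tV_0}(X_t)$ solves a Stratonovich equation without drift. Its fields are the pull-backs of $V_1,\dots,V_m$ by $e^{tV_0}$. Suppose that $\hat X$ lies in $\mathsf E_z(Q_{r_0})$ at a stopping time. By step 1 and pathwise uniqueness, it then equals $\mathsf E_z(\Xi)$, for an It\^o process $\Xi$ with bounded coefficients, until $\Xi$ reaches the boundary of $Q_{2r_0}$. At that time we change chart by \eqref{cover}.

Let $\sigma$ be the time spent in one chart, with $\sigma=\infty$ if the chart is not left before time $1$. Since $\Xi$ has to travel a distance $r_0$, the conditional expectation of $e^{-\beta\sigma}$ is at most a constant $\vartheta(\beta)$, which tends to $0$ as $\beta\to\infty$. The probability of $J$ changes before time $1$ is at most $e^\beta\vartheta(\beta)^J$. For $\beta$ large, this is at most $Ch^{2(A+Q)}$. Outside this event, $X_{t_i}\in e^{t_iV_0}(\mathsf E_z(Q_{2r_0}))$ for some $z\in\mathcal Z$.

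3. By step 1, the derivatives of order $n$ of $v\circ e^{t_iV_0}\circ\mathsf E_z$ are at most $C_nh^{-A-\ell n}$. Local Lagrange interpolation on the grid bounds this function by $C_n(\max_{\cX_i}|v|+h^{n-A})$. Take $n\ge A+Q$ and use step 2.
\end{proof}

\subsection{Proof of Theorem \ref{th main}}\label{se proof}

Let $A=2q+d+(q+1)s_0+3$, $Q=q+3$, $\nu=h^{A+Q}$ and $T=P_{\tau/2}$. Vector-valued functions are treated componentwise.

\medskip
1. \emph{The algorithm.} Set $w_i=0$ for $i\ge N$. Suppose that $w_j$ is known for $j>i$. For $j\ge i$, put $\Phi_j(x)=\E^{t_j,x}\int_{I_j}F^K_t\ud t$. By the Markov property, the right-hand side of \eqref{scheme} is $\Psi_i(X_{t_i})$, where
\[
\Psi_i=T\chi_i,\qquad\chi_i=T(w_{i+1}+\Phi_{i+1}).
\]
Let $x_1,\dots,x_n$ be the points of $\cX_i$, computed to accuracy $h^{A+Q}$. Define
\[
\mathbf G_{ab}=\kappa(\tau/2,x_a;\tau/2,x_b),\qquad
y_a=\Psi_i(x_a)=P_\tau w_{i+1}(x_a)+\E^{t_i,x_a}\int_{I_{i+1}}F^K_t\ud t,
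\]
and $c=(\mathbf G+\nu^2\mathrm{Id})^{-1}y$. We compute $\hat c$ with $\sum_a|\hat c_a-c_a|\le h^Q$, as explained in step 3, and store
\begin{equation}\label{store}
w_i=\sum_a\hat c_a\,\kappa(\tau/2,\cdot\,;\tau/2,x_a).
\end{equation}
The output is $w_0(x_0)+\Phi_0(x_0)$, computed to accuracy $Ch^q$.

\medskip
2. \emph{Error.} Let $G_a=\E\,G(\cdot-X^{x_a}_{\tau/2})\in H$. Then $\langle\chi,G_a\rangle_H=T\chi(x_a)$ for $\chi\in H$. The $G_a$ have norm at most $1$, and $\mathbf G$ is their Gram matrix. Hence $\sum_ac_aG_a$ minimises
\[
\nu^2\|\chi\|_H^2+\sum_a|T\chi(x_a)-y_a|^2
\]
over $H$. Compare with $\chi=\chi_i$, for which the sum vanishes. With $\hat\chi=\sum_a\hat c_aG_a$, we get
\begin{equation}\label{ridge}
w_i=T\hat\chi,\qquad\|\hat\chi\|_H\le\|\chi_i\|_H+1,\qquad|w_i(x_a)-\Psi_i(x_a)|\le\nu\|\chi_i\|_H+h^Q.
\end{equation}

Whatever the $w_j$ are, we have $|\Phi_j|\le Ch^{-2q}\int_0^\tau P_t\1_{Q_{2/h}}\ud t$. So $\|\Phi_j\|_{L^2}\le Ch^{-2q-d}$. By \eqref{sob} and \eqref{ridge},
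\[
\|\chi_i\|_H\le e^{C\tau}\|w_{i+1}\|_H+Ch^{3-A},\qquad\|w_i\|_H\le e^{C\tau}(\|\chi_i\|_H+1).
\]
There are $h^{-2}$ steps, so $\|w_i\|_H$ and $\|\chi_i\|_H$ remain below $Ch^{1-A}$. In particular, the $w_i$ satisfy the assumptions of Proposition \ref{pr loc}.

By \eqref{kus2}, Lemma \ref{le net} applies to $v=w_i-\Psi_i=T(\hat\chi-\chi_i)$. This function is $Ch^{-A}$-Lipschitz, so \eqref{ridge} gives $\max_{\cX_i}|v|\le Ch^Q$. Therefore $U_i=w_i(X_{t_i})$ solves the perturbed scheme with $\|\zeta_i\|_2\le Ch^{q+3}$. By Theorem \ref{th order} and Section \ref{se prep}, the error on $Y_0$ is at most
\[
C\big(h^q+h^{3q}h^{-2q}+h^{-1}h^{-2}h^{q+3}\big)\le Ch^q.
\]

\medskip
3. \emph{Cost.} The norm of $(\mathbf G+\nu^2\mathrm{Id})^{-1}$ is at most $\nu^{-2}$. So $\hat c$ is bounded by a power of $1/h$ which does not depend on $i$, and it suffices to know $\mathbf G$ and $y$ to accuracy $h^{Q'}$ for a fixed large $Q'$. By \eqref{store}, $P_tw_j(y)$ is a combination of at most $Ch^{-E_1}$ numbers $\kappa(t+\tau/2,y;\tau/2,x_a)$. Lemma \ref{le ker} gives it to any polynomial accuracy at cost $Ch^{-E_1-1}$.

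By Proposition \ref{pr loc}, each $y_a$ then costs $Ch^{-E_1-2}$, and so does the final output. The matrix $\mathbf G$ costs $Ch^{-2E_1-1}$, and the linear system costs $Ch^{-3E_1}$. The total over all time steps is at most $Ch^{-E_0}$, with $E_0=3E_1+4$.

The exponent $E_0$ does not depend on $q$. Accuracy $\eps$ for $Y_0$ thus costs $C\eps^{-E_0/q}$, and $q$ is arbitrary. The constants are uniform for $x_0$ in a bounded set.

\medskip
4. \emph{The value $Z_0$.} We return to the original system \eqref{sde}--\eqref{bsde}. We have $u=P_1g+\int_0^1P_t\varphi_t\ud t$ for a bounded Borel function $\varphi$. By \eqref{kus}, the derivative of $\alpha\mapsto P_t\varphi_t(e^{\alpha V_j}x_0)$ is bounded by $Ct^{-1/2}$ and is $Ct^{-1}$-Lipschitz. These bounds pass from smooth to Borel functions under bounded pointwise limits. Since $\min(t^{-1/2},\alpha/t)\le\sqrt\alpha\,t^{-3/4}$, the function $\alpha\mapsto u(e^{\alpha V_j}x_0)$ has a $\frac12$-H\"older derivative. As $u$ is Lipschitz, $V_ju(x_0)$ exists and, for $\alpha\in(0,1]$,
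\[
\Big|\frac{u(x_0+\alpha V_j(x_0))-u(x_0)}{\alpha}-V_ju(x_0)\Big|\le C\sqrt\alpha.
\]
Take $\alpha=\eps^2$ and compute $u$ at these $m+1$ points to accuracy $\eps^3$. This gives $Z_0$ with error $C\eps$ at cost $C\eps^{-3E_0/q}$. Choosing $q\ge3E_0/\delta$ completes the proof.\qed

\end{document}
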